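\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ghat}{\widehat{G}}
\newcommand{\pers}{\mathrm{pers}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Morse}{\textsf{MorseReconSimp}}
\newcommand{\Cut}{\textsf{CutRecon}}

\title{Graph Reconstruction up to Deformation Retraction\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density field that concentrates near a hidden graph can be turned into a graph by persistence-guided discrete Morse simplification. Dey, Wang and Wang proved that, for a nearly uniform density, the output lies in a neighborhood of the hidden graph and has the right first homology. In the plane they showed that the neighborhood deformation retracts to the output, and they left higher dimensions open. We first extend their guarantees to densities that may vary by arbitrary amounts along the graph. We then show that their algorithm can fail to produce a deformation retract in every dimension $d\ge3$. Our main result is a new algorithm whose output is always a deformation retract, in every dimension and for the full range of noise levels at which reconstruction is possible. It runs in expected polynomial time when the noise width and the mesh size are small compared with the loops of the hidden graph.
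\end{abstract}

\section{Introduction}

Road maps, neurons and cosmic filaments are often observed only through a noisy density field. The task is then to compute a graph $\Ghat$ that stays near the hidden graph $G$ and has the same loops.

For data confined to a narrow tube around $G$, there are guarantees based on local classification of points~\cite{ACC} and on Reeb graphs~\cite{GSBW,CHS}. With ambient noise, a successful approach is to trace the ridges of the density by discrete Morse theory and to simplify them by persistence~\cite{Sousbie,WWL}. Dey, Wang and Wang~\cite{DWW} gave the first reconstruction guarantee for this approach. They assume that the density lies in $[\beta,\beta+\nu]$ on a neighborhood $G^\omega$ that deformation retracts to $G$, that it lies in $[0,\nu]$ elsewhere, and that $\beta>2\nu$. Their algorithm \Morse{} then returns a graph $\Ghat\subseteq G^\omega$ whose inclusion is an isomorphism on first homology. For $d=2$ they prove that $G^\omega$ deformation retracts to $\Ghat$. They leave open both the extension of this last result to $d>2$ and the case of non-uniform densities.

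Fasy, Majhi and Wenk~\cite{FMW} later added a second density level around the vertices of a planar graph in order to recover its leaves. Magee and Wang~\cite{MW} showed that, for any filtration, the output contains a lexicographically optimal persistent cycle basis. These results concern the planar case or homology. In space, homology is too coarse: a curve that runs three times around a circular tube generates its homology mod~$2$, yet it is a poor reconstruction of the circle. A deformation retraction excludes such outputs.

\subparagraph*{Main contributions and organization of paper.}
Section~\ref{sec:alg} recalls \Morse{} and describes a new algorithm, \Cut. Section~\ref{sec:noise} introduces a local noise model, in which the density on $G^\omega$ is compared only with the adjacent background. In Section~\ref{sec:general} we show that the guarantees of~\cite{DWW} hold in this larger model (Theorem~\ref{thm:local}). We also answer the question about $d>2$ negatively for \Morse{} (Theorem~\ref{thm:counter}). Section~\ref{sec:all} contains our main result, Theorem~\ref{thm:main}: \Cut{} returns a deformation retract of $G^\omega$ for every $d$ and every $\beta>\nu$.

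Correctness needs no further hypothesis. The expected running time is polynomial in the input size $n$ and a parameter $\mu$ that measures the cross-sections of $G^\omega$. We prove $\mu\le n$ under a geometric condition on $G$ that allows arbitrarily short edges and arbitrary degrees. We do not know whether time polynomial in $n$ alone is possible without such a condition.

\Cut{} looks for disjoint cross-sections of $G^\omega$ and builds the graph dual to them. Local separators have been used in a similar spirit for practical skeletonization~\cite{BR}. Our tools come from group theory. Tracks, and the fact that minimal tracks can be made disjoint from their translates, are due to Dunwoody~\cite{Dun}; see also~\cite{DD}. General algorithms for splittings and free quotients of groups are known~\cite{Tou,Ferry}; the latter computes the largest rank of a free quotient in polynomial space. So the issue is efficiency, and not computability. Our contribution here is a local search version of Dunwoody's argument that runs in polynomial time and never has to compute a minimal track.

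\section{Preliminaries}\label{sec:prelim}

Chains, homology and cohomology have coefficients in $\F_2$ unless stated otherwise. We use the same letter for a complex and its underlying space. A subcomplex is \emph{induced} if it contains every simplex spanned by its vertices.

\subsection{Persistence pairing}

Let $K$ be a connected finite simplicial complex and $\rho$ a function on its vertices. Put $f(\sigma)=\max_{v\in\sigma}(-\rho(v))$ and $K_t=\{\sigma: f(\sigma)\le t\}$. Order the simplices so that $f$ is non-decreasing and faces come first. Persistence pairs each \emph{negative} edge with a vertex. The other edges are \emph{positive}, and are paired with triangles or unpaired. Both members of a pair $(\sigma,\sigma')$ have persistence $\pers=f(\sigma')-f(\sigma)$, and unpaired simplices have persistence $\infty$. We use the following standard facts~\cite{EH}.
\begin{itemize}
\item[(P1)] The negative edges form a spanning tree $T$. Vertices connected in $K_t$ are connected in $T\cap K_t$. Each positive edge $e$ is the last edge of the unique cycle $z_e$ in $T\cup e$.
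\item[(P2)] A vertex is paired with an edge of $K_t$ if and only if it is connected in $K_t$ to an earlier vertex.
\item[(P3)] An edge is paired with a triangle of $K_t$ if and only if it is the last edge of $\partial c$ for some $2$-chain $c$ in $K_t$.
\end{itemize}

\subsection{Free groups and deformation retracts}

For the rest of this section, $N$ is a finite complex that is homotopy equivalent to a connected graph with first Betti number $g$. Thus $\pi_1(N)$ is isomorphic to the free group $F_g$.
\begin{itemize}
\item[(F1)] Every surjective homomorphism $F_g\to F_g$ is an isomorphism~\cite[Chapter~I]{LS}.
\item[(F2)] $N$ deformation retracts to a connected polygonal graph $J\subseteq N$ if and only if $\pi_1(J)\to\pi_1(N)$ is an isomorphism.
\end{itemize}
Fact (F2) is Whitehead's theorem~\cite[Theorem~4.5]{Hat}, because $J$ is a subcomplex of a subdivision of $N$ and the higher homotopy groups of both spaces vanish.

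\subsection{Cuts and tracks}

Let $X$ be the universal cover of the $2$-skeleton $N^{(2)}$, and let $\Gamma\cong F_g$ be its deck group. It acts freely on vertices and on edges. For a set $A$ of vertices of $X$, let $E(A)$ be the set of edges with exactly one end in $A$, and let $x_A$ be its indicator function. We call $A$ a \emph{cut} if its \emph{weight} $w(A)=|E(A)|$ is finite. Since $X$ is simply connected, the sets $E(A)$ are exactly the finite edge sets that contain an even number of edges of each triangle. The set $E(A)$ determines $A$ up to complement.

For an edge $e$ of $N$, let $\bar x_A(e)$ be the number of its lifts in $E(A)$. Modulo $2$ this is a cocycle, whose class we denote by $\kappa(A)\in H^1(N)$. The class is additive over disjoint unions, and it is unchanged by complements and by translations $A\mapsto\varphi A$, $\varphi\in\Gamma$. A \emph{cut basis} is a list of $g$ cuts whose classes form a basis of $H^1(N)$.

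The \emph{corners} of two cuts $A,B$ form two \emph{opposite} pairs, $\{A\cap B,\ A^c\cap B^c\}$ and $\{A\setminus B,\ B\setminus A\}$. The cuts \emph{cross} if all four corners are non-empty, and are \emph{nested} otherwise. For opposite corners $C,D$ we have
\begin{equation}\label{eq:sub}
x_C+x_D\le x_A+x_B .
\end{equation}
Indeed, an edge leaving a corner lies in $E(A)\cup E(B)$, and an edge from $C$ to $D$ lies in both sets.

\subparagraph*{Patterns.}
A function $x$ on the edges of $X$ or of $N$, with non-negative integer values, is \emph{admissible} if on each triangle it is a sum of vectors $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. Its \emph{pattern} $P(x)$ is the following graph. Place $x(e)$ equally spaced \emph{points} inside each edge $e$. At each vertex $a$ of each triangle $abc$, join the $i$-th points from $a$ on $ab$ and on $ac$ by a straight \emph{arc}, for $1\le i\le (x(ab)+x(ac)-x(bc))/2$. The arcs in a triangle are disjoint. The components of $P(x)$ are its \emph{tracks}.

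A cut $A$ is \emph{connected} if $P(x_A)$ is a single track. In that case $E(A)$ is a connected subgraph of $X$. In general the tracks of $P(x_A)$ define connected cuts, the \emph{components} of $A$, whose weights and classes add up to those of $A$. A \emph{copy} of $P(x_A)$ is obtained by sliding its points inside their edges. The next lemma collects standard facts~\cite{Dun,DD}; a proof is in Appendix~\ref{app:nested}.

\begin{lemma}\label{lem:nested}
\begin{itemize}
\item[(i)] Let $\mathcal A$ be a family of pairwise nested cuts, with repetitions allowed, such that $x_{\mathcal A}=\sum_{A\in\mathcal A}x_A$ is finite on each edge. Then $P(x_{\mathcal A})$ is a disjoint union of copies of the $P(x_A)$, one for each member of $\mathcal A$.
\item[(ii)] Two connected cuts whose patterns have disjoint copies are nested. In particular, if connected cuts $A,B$ cross, then $E(A)\cap E(B)\ne\emptyset$.
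\item[(iii)] If $A$ and $B$ cross and $C$ is nested with both, then $C$ is nested with their four corners.
\end{itemize}
\end{lemma}

A track is \emph{two-sided} if its points can be given directions along their edges so that the two ends of each arc point to the same side of that arc. A track in $N$ has a class in $H^1(N)$, given by its number of points on each edge. A \emph{cutting system} is a pattern in $N$ with exactly $g$ tracks, all two-sided, whose classes form a basis of $H^1(N)$. This property can be checked in time polynomial in the sizes of $N$ and the pattern.

\section{Reconstruction algorithms}\label{sec:alg}

\subparagraph*{Problem setup.}
The input is a triangulation $K$ of $[0,1]^d$ with $n$ simplices and longest edge $\eta$, together with a density $\rho$ on its vertices. We count comparisons of densities and of distances as single steps. The hidden graph $G\subseteq[0,1]^d$ is finite and connected, with first Betti number $g$. We write $N=G^\omega$ for its neighborhood, which is specified in Section~\ref{sec:noise}.

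\subparagraph*{The Morse-based algorithm.}
\Morse$(K,\rho,\delta)$ deletes from $T$ the edges of persistence greater than $\delta$. Each tree of the remaining forest has exactly one vertex of persistence greater than $\delta$, its \emph{sink}~\cite[Lemma~3.2]{DWW}. The output consists of all edges of persistence greater than $\delta$ and the forest paths from their ends to the sinks. We include the sinks in the output, which matters only when there is no such edge.

\subparagraph*{The cut-based algorithm.}
\Cut{} explores a finite part of the universal cover $X$. It stores a vertex of $X$ as a walk in $N$ from a fixed base vertex. A \emph{move} appends an edge to a stored walk. A \emph{comparison} asks whether two stored walks represent the same vertex of $X$. Comparisons are answered by a randomized test, described in Section~\ref{sec:all}.

For a vertex $v$ of $X$, the \emph{window} $\Win(v,R,h)$ is the set of vertices reached from $v$ by a walk of at most $h$ edges, all of whose vertices project to within Euclidean distance $R$ of the projection of $v$. A cut $A$ \emph{fits} in a window if the window contains both ends of every edge of $E(A)$. Let $\mu$ be the least $m\ge1$ such that the classes of the cuts that fit in windows with at most $m$ vertices span $H^1(N)$. The algorithm does not need to know $\mu$.

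\begin{algorithm}[ht]
\caption{\Cut$(N)$}
\DontPrintSemicolon
\KwData{The subcomplex $N$, read off from $\rho$ as in Lemma~\ref{lem:read}}
\KwResult{A polygonal graph $\Ghat\subseteq N$}
Search windows of increasing size until a cut basis is found\;
Modify it to a basis $A_1,\dots,A_g$ of connected cuts with pairwise nested translates\;
Form the pattern $P=P(\bar x_{A_1}+\dots+\bar x_{A_g})$ in $N$ and check that it is a cutting system\;
\Return a tree in $N\setminus P$ together with one short segment across each track\;
\end{algorithm}

The output is a subgraph of a subdivision of $K$, and not necessarily of $K$ itself.

\section{Noise model}\label{sec:noise}

We always assume the following.
\begin{itemize}
\item[C-1] $N$ is an induced subcomplex of $K$ that contains $G$ and deformation retracts to it. Every vertex of $N$ is within distance $\omega$ of $G$.
\end{itemize}
The requirement that $N$ be induced is implicit in~\cite{DWW}, where $N$ is used as a sublevel set of the filtration. The \emph{uniform model} adds:
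\begin{itemize}
\item[C-2] $\rho\in[\beta,\beta+\nu]$ at the vertices of $N$, and $\rho\in[0,\nu]$ at all other vertices.
\end{itemize}
With $\beta>2\nu$ this is the model of~\cite{DWW}. If $\beta\le\nu$, the constant density $\nu$ satisfies C-2 for every $N$, so nothing can be reconstructed.

\begin{definition}
Put $N_t=N\cap K_t$. The density $\rho$ satisfies the \emph{local model} with contrast $\gamma$ and noise $\nu\ge0$ if C-1 holds and, for all $t$:
\begin{itemize}
\item[L-1] $\rho(u)-\rho(v)\ge\gamma$ for every edge $uv$ with $u\in N$ and $v\notin N$;
\item[L-2] every $1$-cycle of $N_t$ that bounds in $N$ bounds in $N_{t+\nu}$;
\item[L-3] the map $H_i(K_t\cup N,N)\to H_i(K_{t+\nu}\cup N,N)$ is zero for $i=0,1$.
\end{itemize}
\end{definition}

Condition L-2 says that false loops inside $N$ are short-lived. Condition L-3 says the same about peaks, bridges and loops in the background. Neither restricts how much $\rho$ varies along $G$.

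Suppose that $\rho^0$ has contrast $\beta$ and noise $0$, and that $0\le\rho-\rho^0\le\nu$. Then $\rho$ has contrast $\beta-\nu$ and noise $\nu$, because the two filtrations satisfy $K_t\subseteq K^0_{t+\nu}\subseteq K_{t+\nu}$. Since $H_0(K,N)=H_1(K,N)=0$, we may take $\rho^0$ equal to $\beta$ on $N$ and $0$ elsewhere. So the uniform model is a special case, with $\gamma=\beta-\nu$.

For a non-uniform example, let $d=2$ and $N=G$. Choose $\rho^0$ arbitrarily on $G$. On each component of the complex induced by the other vertices, let it be any constant that respects L-1. The relative chain complex of $(K,N)$ is a direct sum over these components, so L-3 holds with noise $0$, and L-2 is trivial. The inside of one loop may now be denser than the whole of another loop, in which case no superlevel set shows both loops.

\begin{lemma}\label{lem:read}
The vertex set of $N$ can be computed from $\rho$ in linear time in each of these cases:
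\begin{itemize}
\item[(a)] the uniform model with $\beta>\nu$, given either a threshold in $(\nu,\beta]$ or a number $\delta\in[\nu,\beta-\nu)$;
\item[(b)] the local model, given $\delta\in[\nu,\gamma)$ such that $\rho$ changes by at most $\delta$ along each edge of $N$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), keep the vertices whose density is at least the threshold, or at least $\max\rho-\delta$. In case (b), delete the edges along which $\rho$ changes by more than $\delta$, and keep the component of the first vertex of the filtration. That vertex lies in $N$ by Theorem~\ref{thm:local} below.
\end{proof}

The next condition is not needed for the deformation retraction. We use it to bound the running time.

\begin{definition}\label{def:resolved}
The graph $G$ is \emph{resolved} if there is $\lambda\ge2\omega+\eta$ such that any two points of $G$ at distance at most $2\omega+\eta$ are joined by a path in $G$ of diameter at most $\lambda$, and no cycle of $G$ lies in a ball of radius $5\lambda$.
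\end{definition}

Every polygonal graph is resolved once $\omega$ and $\eta$ are small enough: take $\lambda=D(2\omega+\eta)$, where $D$ bounds the ratio of distance along $G$ to Euclidean distance.

\section{Theoretical guarantee for the Morse-based algorithm}\label{sec:general}

For $\gamma=\beta-\nu$, the range of $\delta$ in the following theorem is the range used in~\cite{DWW}.

\begin{theorem}\label{thm:local}
Under the local model with $\nu\le\delta<\gamma$, the output $\Ghat$ of \Morse{} is a connected subgraph of $N$ that contains every vertex of persistence greater than $\delta$. The map $H_1(\Ghat)\to H_1(N)$ is an isomorphism. If $d=2$, then $N$ collapses to $\Ghat$.
\end{theorem}

\begin{proof}
A simplex outside $N$ has a vertex outside $N$. Hence L-1 gives:
\begin{equation}\label{eq:drop}
\text{if }\sigma\in K_s\setminus N,\text{ then every face of $\sigma$ in $N$ lies in }K_{s-\gamma}.
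\end{equation}
Let $z$ be a $1$-chain in $K_t$ with $\partial z\subseteq N$. By L-3 there is a chain $c$ of triangles in $K_{t+\nu}\setminus N$ such that $z'=z+\partial c$ lies in $N$. By~\eqref{eq:drop}, $z'$ differs from the part of $z$ in $N$ only by edges with $f\le t+\nu-\gamma<t$. We call this \emph{pushing $z$ into $N$}.

\emph{The graph $T\cap N$ is a spanning tree of $N$.} Otherwise some path $z$ in $T$ joins two distinct vertices of $N$ and uses no edge of $N$. Let $t$ be the largest value of $f$ on $z$. Pushing $z$ into $N$ connects its ends in $K_{t+\nu-\gamma}$, which contradicts (P1).

\emph{All sinks lie in $N$.} Let $v\notin N$ and $t=f(v)$. By L-3, a path with edges in $K_{t+\nu}\setminus N$ joins $v$ to a vertex $u\in N$. By~\eqref{eq:drop}, $f(u)<t$. So $\pers(v)\le\nu$ by (P2). A negative edge of persistence greater than $\delta$ lies on the path in $T$ between two sinks, so it too lies in $N$.

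\emph{A positive edge $e\notin N$ has persistence at most $\nu$.} Push $z_e$ into $N$ with $t=f(e)$. Then $e$ is the last edge of $\partial c=z_e+z_e'$, and (P3) applies.

Call a positive edge of $N$ \emph{essential} if it is not the last edge of a boundary in $N$. The cycles $z_e$ with $e\in N\setminus T$ form a basis of the cycle space of $N$ and have distinct last edges. Hence those with $e$ essential form a basis of $H_1(N)$. The other positive edges of $N$ have persistence at most $\nu$, by L-2 and (P3).

\emph{An essential edge $e$ has persistence greater than $\delta$.} Otherwise, with $t=f(e)$, it is the last edge of $z=\partial b$ for a $2$-chain $b$ in $K_{t+\delta}$. Push $z$ into $N$. The cycle $z'=\partial(b+c)$ still has last edge $e$. Write $b+c=b_1+b_2$, where $b_1$ consists of its triangles in $N$. Then $\partial b_2=z'+\partial b_1$ lies in $N$, so by~\eqref{eq:drop} its edges have $f\le t+\delta-\gamma<t$. Thus $e$ is the last edge of $\partial b_1$, a contradiction.

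It follows that $\Ghat$ consists of the essential edges and a subtree of $T\cap N$ that contains their ends and all sinks. This proves the assertions for general $d$.

Now let $d=2$. We have $H_*(N,\Ghat)=0$. Let $M$ be any complex with $\Ghat\subseteq M\subseteq N$ and $H_*(M,\Ghat)=0$. If $M$ has triangles, their sum is not a relative cycle. So some edge outside $\Ghat$ lies in an odd number of them, hence in exactly one, and we can collapse it. Starting from $N$ and repeating, we reach a graph $M$. It consists of $\Ghat$ with trees attached, and these collapse as well.
\end{proof}

The planar conclusion has no analogue in higher dimensions, even in the uniform model.

\begin{theorem}\label{thm:counter}
Let $d\ge3$, $\omega>0$ and $\beta>2\nu>0$. Let $G$ be any connected polygonal graph in the interior of the cube with $g\ge1$. There are arbitrarily fine triangulations $K$, with $N$ and $\rho$ satisfying C-1 and C-2, such that $N$ does not deformation retract to the output of \Morse{} for any $\delta\ge0$. If $g\ge2$, the same input works whichever field is used to compute persistence.
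\end{theorem}

\begin{proof}
Let $N$ be a regular neighborhood of $G$ within distance $\omega$ of it, and let $a_1,\dots,a_g$ be a free basis of $\pi_1(N)$. If $g=1$, put $u_1=a_1^3$. If $g\ge2$, put
\[
u_2=(a_2a_1)\,a_2\,(a_2a_1)^{-1},\qquad u_i=a_i\quad(i\ne2).
\]
The $u_i$ form a basis of homology mod $2$, and of integral homology if $g\ge2$. They do not generate $\pi_1(N)$. This is clear for $g=1$. For $g\ge2$, map onto $S_3$ by $a_1\mapsto(1\,2)$, $a_2\mapsto(2\,3)$ and $a_i\mapsto1$ for $i>2$. Both $u_1$ and $u_2$ go to $(1\,2)$.

Since $N$ is a $d$-manifold and $d\ge3$, general position~\cite{RS} gives an embedded polygonal wedge $J\subseteq N$ of $g$ circles representing the $u_i$. Triangulate the cube, as finely as desired, so that $J$ and $N$ are induced subcomplexes. Put $\rho=\beta+\nu$ on $J$, $\rho=\beta$ on the other vertices of $N$, and $\rho=0$ elsewhere.

The non-empty sublevel complexes are $J\subset N\subset K$. They are connected, and the first inclusion is an isomorphism on homology. So the only vertex of non-zero persistence is the first one, which lies in $J$. The only edges of non-zero persistence are the $g$ positive edges of $J$, with persistence $\beta+\nu$. By (P1), $T\cap J$ is a spanning tree of $J$. The output is therefore $J$ if $\delta<\beta+\nu$, and a point otherwise. By (F2), neither is a deformation retract of $N$.
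\end{proof}

For small $\omega$ and $\eta$ the graph $G$ in these examples is resolved. So the failure is not caused by a lack of resolution.

\section{Additional guarantee in every dimension}\label{sec:all}

We now turn to \Cut.

\begin{theorem}\label{thm:main}
Let $d$ be arbitrary, and suppose that the input satisfies case (a) or (b) of Lemma~\ref{lem:read}. Then \Cut{} halts with probability $1$, and $N=G^\omega$ deformation retracts to every graph that it can return. The parameter $\mu$ is finite, and the expected running time is bounded by a fixed polynomial in $n$ and $\mu$. If $G$ is resolved, then $\mu\le n$.
\end{theorem}

If $g=0$, a single vertex is a valid output, so we assume $g\ge1$. The theorem rests on four propositions, which we state before proving them. In the first two, comparisons are answered correctly at unit cost.

\begin{proposition}\label{prop:find}
The parameter $\mu$ is finite, and $\mu\le n$ if $G$ is resolved. A basis of connected cuts, of total weight at most $2gn\mu$, can be found in time polynomial in $n$ and $\mu$.
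\end{proposition}

\begin{proposition}\label{prop:uncross}
Given a basis of connected cuts of total weight $W$, one can compute, in time polynomial in $n$ and $W$, a basis of connected cuts $A_1,\dots,A_g$ of total weight at most $W$ such that the cuts $\varphi A_i$ $(\varphi\in\Gamma,\ 1\le i\le g)$ are pairwise nested.
\end{proposition}

\begin{proposition}\label{prop:dual}
\begin{itemize}
\item[(i)] For $A_1,\dots,A_g$ as in Proposition~\ref{prop:uncross}, the pattern $P(\sum_i\bar x_{A_i})$ is a cutting system.
\item[(ii)] From any cutting system with at most $W$ points one can compute, in time polynomial in $n$ and $W$, a polygonal graph to which $N$ deformation retracts. Moreover, there is an isomorphism $\theta:\pi_1(N)\to F_g$ that sends each based closed walk with $m$ edges to a word of length at most $mW$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:test}
Let $\ell\ge1$, let $q\ge2$ be a power of $2$, and let $U$ be the group of upper unitriangular matrices of size $\ell+1$ over $\F_q$. In time polynomial in $n$, $\ell$ and $q$ one can sample a uniformly random homomorphism $\psi:\pi_1(N)\to U$, given by matrices on the edges of $N$. If $a\ne1$ has length at most $\ell$ in some free basis of $\pi_1(N)$, then $\Pr[\psi(a)=1]\le\ell/q$.
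\end{proposition}

The point of the last proposition is that the free basis need not be known. Propositions~\ref{prop:find} and~\ref{prop:test} are proved in Appendices~\ref{app:find} and~\ref{app:test}.

\begin{proof}[Proof of Proposition~\ref{prop:uncross}]
We maintain a basis of connected cuts $A_1,\dots,A_g$ with weights $k_1\le\dots\le k_g$, and put $k_0=0$. The \emph{level} $\lev(C)$ of a cut $C$ is the largest index that occurs in the expansion of $\kappa(C)$ in the basis $\kappa(A_i)$. It is $0$ if $\kappa(C)=0$. We say that $C$ is
\[
\text{\emph{light} if } w(C)<k_{\lev(C)},\qquad
\text{\emph{$j$-tight} if } \lev(C)\ge j \text{ and } w(C)=k_j .
\]
Every translate of $A_j$ is $j$-tight.

Whenever we form a cut, we test its components. If a component $C$ is light, we replace $A_{\lev(C)}$ by $C$, sort the basis, and restart. This gives a cut basis of smaller total weight, so there are fewer than $W$ restarts. We describe the procedure between restarts.

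Every cut of positive level has a component of at least the same level. Hence, as long as there is no restart, no cut that we form is light, and every tight cut that we form is connected. The next claim is a version of the uncrossing of tight sets used in network design~\cite{Jain}.

\begin{claim}\label{cl:pair}
Suppose that an $i$-tight cut $A$ crosses a $j$-tight cut $B$, and that their corners cause no restart. Then there are opposite corners $A',B'$ such that $A'$ is $i$-tight, $B'$ is $j$-tight, and $x_{A'}+x_{B'}=x_A+x_B$.
\end{claim}
\begin{proof}
After taking complements, we may assume that $A\cap B$ has the least level among the corners. Put $A'=A\setminus B$ and $B'=B\setminus A$. From $\kappa(A)=\kappa(A')+\kappa(A\cap B)$ we get $\lev(A')\ge\lev(A)\ge i$. Similarly $\lev(B')\ge j$. Neither cut is light, so $w(A')\ge k_i$ and $w(B')\ge k_j$. By~\eqref{eq:sub}, both are equalities, and equality holds in~\eqref{eq:sub} on every edge.
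\end{proof}

We proceed in stages $j=1,\dots,g$. At the start of stage $j$, the family $\mathcal N$ of all translates of $A_1,\dots,A_{j-1}$ is pairwise nested. Put $B=A_j$ and $k=k_j$.

\emph{Step 1: nesting with the earlier cuts.} While some $A\in\mathcal N$ crosses $B$, replace $B$ by the corner $B'$ of Claim~\ref{cl:pair}, and leave $A$ unchanged. The cut $B'$ is nested with $A$. By Lemma~\ref{lem:nested}(iii), it is also nested with every member of $\mathcal N$ that was nested with $B$. So the number of members that cross $B$ decreases. By Lemma~\ref{lem:nested}(ii), each such member shares an edge with $B$. As $\Gamma$ acts freely on edges, at most $W^2$ members do so. Thus the step ends after at most $W^2$ replacements. Since $\mathcal N$ is invariant, every translate of $B$ is then nested with $\mathcal N$.

\emph{Step 2: nesting with its own translates.} There are infinitely many translates of $B$, but it suffices to uncross a few. Let $x=\sum_{\varphi\in\Gamma}x_{\varphi B}$. This is the pull-back of $\bar x_B$, so $P(x)$ is $\Gamma$-invariant and can be traced locally. Trace it from any point to obtain a connected subgraph $Y$ that either has exactly $k+1$ points or is a whole track with at most $k$ points.

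Let $S$ be the subcomplex generated by the edges that carry points of $Y$ and the triangles that contain these edges. Let $\mathcal A$ be the family of translates $\varphi B$ for which $E(\varphi B)$ contains an edge of $S$. It has $O(nk^2)$ members, and $x_{\mathcal A}=x$ on $S$.

While two members of $\mathcal A$ cross, replace them by the two corners of Claim~\ref{cl:pair}. This preserves $x_{\mathcal A}$. All members remain $j$-tight and, by Lemma~\ref{lem:nested}(iii), nested with $\mathcal N$. To bound the number of replacements, let $Z$ be the set of ends of edges on which $x_{\mathcal A}$ is non-zero, and consider
\[
\Phi=\sum_{A\in\mathcal A}|A\cap Z|\,|A^c\cap Z| .
\]
Each corner of a crossing pair has an edge leaving it, and so meets $Z$. A replacement lowers $\Phi$ by $2|C\cap Z|\,|D\cap Z|>0$, where $C,D$ are the two discarded corners. So $\mathcal A$ is pairwise nested after at most $|\mathcal A|\,|Z|^2$ replacements.

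By Lemma~\ref{lem:nested}(i), every track of $P(x_{\mathcal A})$ is a copy of $P(x_A)$ for some $A\in\mathcal A$, and so has $k$ points. The patterns $P(x_{\mathcal A})$ and $P(x)$ agree on $S$, so $Y$ lies in one such track. Hence $Y$ cannot have $k+1$ points, and it is a whole track of $P(x)$. All arcs at its points lie in $S$, so it is also a whole track of $P(x_{\mathcal A})$. Let $A$ be the corresponding member of $\mathcal A$. The translates of $Y$ are tracks of $P(x)$, so any two are equal or disjoint. By Lemma~\ref{lem:nested}(ii), the translates of $A$ are pairwise nested. They are also nested with $\mathcal N$.

\emph{Step 3: updating the basis.} Let $l=\lev(A)\ge j$. Since $A$ is not light, $k_j=w(A)\ge k_l\ge k_j$. Replace $A_l$ by $A$, and exchange positions $j$ and $l$. This is a sorted cut basis with the same weights and the same first $j-1$ members. Stage $j$ is complete.

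\emph{Running time.} There are at most $gW$ stages in all. We store a cut by its edge set. To list the translates of a connected cut $A$ that contain a given edge, we match that edge with each edge of $E(A)$ having the same projection, and copy the connected graph $E(A)$ by moves. New vertices are visited only in this operation and in building $Y$ and $S$. So the explored part of $X$ is a connected graph of size polynomial in $n$ and $W$. On this graph the two sides of a stored cut are determined by parity. Every corner that is neither empty nor the whole vertex set contains an end of a stored edge. Hence crossings, corners, components and levels can all be computed in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
(i) The preimage of the pattern in $X$ is $P(\sum_{\varphi,i}x_{\varphi A_i})$. By Lemma~\ref{lem:nested}(i), it has one track for each pair $(\varphi,i)$, and this track meets exactly the edges of $\varphi E(A_i)$. These edge sets are distinct. For different $i$ they have different classes, and a finite non-empty edge set has trivial stabilizer because $\Gamma$ is torsion-free and acts freely. So $\Gamma$ permutes the tracks freely, with $g$ orbits. The track of $A_i$ therefore projects homeomorphically to a track of class $\kappa(A_i)$. Directing its points towards $A_i$ shows that it is two-sided.

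(ii) Let $P$ be a cutting system. We first show that $N^{(2)}\setminus P$ is connected. Let $O$ be one of its components. Each side of each track lies in a single component. A closed walk enters or leaves $O$ exactly when it crosses a track with just one side in $O$. So the classes of those tracks sum to zero, and by independence there are none. Then $O$ together with its adjacent tracks is open and closed, and $O$ is the only component.

Remove from the $1$-skeleton of $N$ a short open interval around each point of $P$. The arcs divide the triangles into convex regions. In each region, join an interior point to the midpoint of each remaining edge segment on its boundary. This gives an embedded graph, disjoint from $P$, which is connected because $N^{(2)}\setminus P$ is. Take a spanning tree of it, and put back one removed interval for each track. Call the result $\Ghat$.

The tracks have disjoint thin product neighborhoods that miss the tree. Project the $i$-th neighborhood to the $i$-th circle of a wedge of $g$ circles, and send the rest of $N^{(2)}$ to the base point. This induces a homomorphism $\theta:\pi_1(N)\to F_g$, which records the directed crossings of a loop with the tracks. The composite $\pi_1(\Ghat)\to\pi_1(N)\to F_g$ takes the $g$ fundamental loops of $\Ghat$ to the generators or their inverses, so it is an isomorphism. Thus $\theta$ is onto, and it is an isomorphism by (F1). Then $\pi_1(\Ghat)\to\pi_1(N)$ is an isomorphism, and (F2) applies. Finally, each edge carries at most $W$ points, which gives the bound on word length.
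\end{proof}

Removing hanging trees from $\Ghat$ preserves the conclusion. We may therefore remove all of them, or keep those that lead to prescribed vertices of $N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $N$ by Lemma~\ref{lem:read}. Proposition~\ref{prop:find} gives the assertions about $\mu$. With correct comparisons, Propositions~\ref{prop:find}--\ref{prop:dual} give a deterministic procedure. Let $\tau_0$ be a bound, polynomial in $n$ and $\mu$, on both its number of steps and the weight $W$ of its first cut basis.

For $\tau=2,4,8,\dots$, sample a fresh $\psi$ by Proposition~\ref{prop:test}, with $\ell=2\tau^2$ and $q=2\tau^4$, and run the procedure for at most $\tau$ steps. Declare two walks equal if they end at the same vertex of $N$ and have the same matrix product. Accept a run only if it ends with a cutting system and its graph. The check in line~3 and the construction in line~4 take place in $N$ and use no comparisons. By Proposition~\ref{prop:dual}(ii), every accepted output is correct.

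Let $\tau\ge\tau_0$, and consider the at most $\tau$ comparisons made by the error-free run. Equal vertices are always declared equal. Two distinct vertices with the same projection give a non-contractible closed walk with at most $2\tau$ edges. By Proposition~\ref{prop:dual}(ii), it has length at most $2\tau W\le\ell$ in a free basis. So the actual run differs from the error-free run with probability at most $\tau\ell/q=1/\tau$.

The cost of a run is polynomial in $\tau$. The probability that the first $i$ runs with $\tau\ge\tau_0$ all fail is at most $2^{-i(i+1)/2}$. Hence the algorithm halts with probability $1$, and its expected time is polynomial in $n$ and $\tau_0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACC} M.~Aanjaneya, F.~Chazal, D.~Chen, M.~Glisse, L.~Guibas and D.~Morozov. Metric graph reconstruction from noisy data. \emph{Internat. J. Comput. Geom. Appl.} 22 (2012), 305--325.
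\bibitem{BR} A.~B{\ae}rentzen and E.~Rotenberg. Skeletonization via local separators. arXiv:2007.03483.
\bibitem{CHS} F.~Chazal, R.~Huang and J.~Sun. Gromov--Hausdorff approximation of filamentary structures using Reeb-type graphs. \emph{Discrete Comput. Geom.} 53 (2015), 621--649.
\bibitem{DWW} T.~K.~Dey, J.~Wang and Y.~Wang. Graph reconstruction by discrete Morse theory. \emph{Proc. SoCG 2018}, 31:1--31:15. Numbering follows arXiv:1803.05093.
\bibitem{DD} W.~Dicks and M.~J.~Dunwoody. \emph{Groups Acting on Graphs}. Cambridge University Press, 1989.
\bibitem{Dun} M.~J.~Dunwoody. The accessibility of finitely presented groups. \emph{Invent. Math.} 81 (1985), 449--457.
\bibitem{EH} H.~Edelsbrunner and J.~Harer. \emph{Computational Topology: An Introduction}. AMS, 2010.
\bibitem{FMW} B.~T.~Fasy, S.~Majhi and C.~Wenk. Threshold-based graph reconstruction using discrete Morse theory. arXiv:1911.12865.
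\bibitem{Ferry} K.~Ferry. Computing the corank for finitely presented groups in polynomial space. arXiv:2612.09599.
\bibitem{GSBW} X.~Ge, I.~Safa, M.~Belkin and Y.~Wang. Data skeletonization via Reeb graphs. \emph{Proc. NIPS 2011}.
\bibitem{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica} 21 (2001), 39--60.
\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.
\bibitem{MW} L.~Magee and Y.~Wang. Graph skeletonization of high-dimensional point cloud data via topological method. arXiv:2109.07606.
\bibitem{Mag} W.~Magnus. Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring. \emph{Math. Ann.} 111 (1935), 259--280.
\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.
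\bibitem{Sch} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980), 701--717.
\bibitem{Sousbie} T.~Sousbie. The persistent cosmic web and its filamentary structure I: Theory and implementation. arXiv:1009.4015.
\bibitem{Sta} J.~Stallings. Homology and central series of groups. \emph{J. Algebra} 2 (1965), 170--181.
\bibitem{Tou} N.~W.~M.~Touikan. Detecting geometric splittings in finitely presented groups. arXiv:0906.3902.
\bibitem{WWL} S.~Wang, Y.~Wang and Y.~Li. Efficient map reconstruction and augmentation via topological methods. \emph{Proc. ACM SIGSPATIAL 2015}.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem:nested}}\label{app:nested}

(i) For an edge $ab$, consider the members of $\mathcal A$ that separate $a$ from $b$. By nestedness, their sides containing $a$ form a chain under inclusion. Assign the points on $ab$ to these members in increasing order, starting from $a$. If a partition $\{A,A^c\}$ occurs several times, fix an order of its occurrences as seen from $A$, and use the reverse order as seen from $A^c$. Starting from $b$ then gives the same assignment.

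In a triangle $abc$, the number of members that separate $a$ from both $b$ and $c$ is $(x_{\mathcal A}(ab)+x_{\mathcal A}(ac)-x_{\mathcal A}(bc))/2$. They come first on $ab$, since for every other member on $ab$ the side containing $a$ also contains $c$. Likewise they come first on $ac$, and in the same order. So each arc joins two points assigned to the same member, as required.

(ii) Let $Y_A,Y_B$ be the disjoint copies. The complement of $Y_A$ in $X$ is a disjoint union of two open sets $O_A\supseteq A$ and $O_{A^c}\supseteq A^c$, and similarly for $B$. The copies are connected, so after taking complements we may assume $Y_B\subseteq O_A$ and $Y_A\subseteq O_B$. Then
\[
O_{A^c}\cap O_{B^c}=(O_{A^c}\cup Y_A)\cap(O_{B^c}\cup Y_B)
\]
is an open and closed proper subset of $X$, and so it is empty. Hence $A^c\cap B^c=\emptyset$. If $E(A)$ and $E(B)$ are disjoint, then no triangle has edges in both, so $P(x_A)$ and $P(x_B)$ are disjoint.

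(iii) Some side $C'$ of $C$ lies in a side of $A$, and some side $C''$ of $C$ lies in a side of $B$. If $C''$ were the complement of $C'$, these sides of $A$ and $B$ would cover all vertices, and $A,B$ would not cross. So $C'=C''$ lies in one corner and misses the other three. \qed

\subsection{Proof of Proposition~\ref{prop:find}}\label{app:find}

\subparagraph*{Existence of a cut basis.}
Let $r:N^{(2)}\to G$ be any continuous map that induces an isomorphism on $\pi_1$. The retraction in C-1 provides one. Lift it to an equivariant map $\tilde r$ from $X$ to the universal cover of $G$, which is a tree. Choose points $p_1,\dots,p_g$, one inside each edge of $G$ outside a spanning tree, that are not images of vertices of $N$. Fix a lift $\tilde p_i$ of $p_i$, and let $A_i$ be the set of vertices that $\tilde r$ sends to one chosen side of $\tilde p_i$.

For an edge $e$ of $N$ with lift $\tilde e$, equivariance shows that $\bar x_{A_i}(e)$ is the number of lifts of $p_i$ that separate the images of the ends of $\tilde e$. This is the number of times that the reduced path homotopic to $r(e)$ passes through $p_i$. So $A_i$ is a cut, and $\kappa(A_i)$ is the pull-back under $r$ of the class that counts passages through $p_i$. These classes form a basis.

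Among the components of the $A_i$ we can therefore choose a cut basis. Each of its members $C$ is connected and has the following property:
\begin{equation}\label{eq:fiber}
\text{some point $p\in G$ lies in $r(e)$ for the projection $e$ of every edge of $E(C)$.}
\end{equation}
Every cut fits in some window, so $\mu$ is finite.

\subparagraph*{The bound for resolved graphs.}
Let $\lambda$ be as in Definition~\ref{def:resolved}. We choose a particular map $r$. Send each vertex of $N$ to a nearest point of $G$. The images of adjacent vertices are at distance at most $2\omega+\eta$, so we can send each edge to a path of diameter at most $\lambda$. The image of the boundary of a triangle lies in a ball of radius $2\lambda$. It contains no cycle, so $r$ extends over the triangle.

We check that $r$ is onto on $\pi_1$. Fix $y\in G$ and a vertex $v_0$ of $N$ whose open star in $N$ contains $y$. Divide a loop of $G$ based at $y$ into paths $c_1,\dots,c_m$ such that $c_i$ lies in the open star of a vertex $v_i$, with $v_1=v_m=v_0$. Consecutive $v_i$ are equal or adjacent, and $c_i$ stays within $\eta+\omega$ of $r(v_i)$. Join both ends of $c_i$ to $r(v_i)$ by paths in $G$ of diameter at most $\lambda$, using one fixed path from $y$ to $r(v_0)$. These paths form a ladder between the given loop and the image of the walk $v_1\cdots v_m$. Each cell of the ladder is a loop within $2\lambda$ of some $r(v_i)$, and so is contractible in $G$. Hence $r$ is onto on $\pi_1$, and it is an isomorphism by (F1).

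For every edge $e$, all of $r(e)$ lies within $\lambda+\omega\le\frac32\lambda$ of each end of $e$. Let $C$ be a connected cut satisfying~\eqref{eq:fiber}, and let $v$ be an end of one of its edges. All vertices of the connected graph $E(C)$ project to within $\frac32\lambda$ of $p$. So $C$ fits in $\Win(v,3\lambda,h)$ for large $h$.

Suppose that two vertices of this window have the same projection. Join them through $v$ inside the window. The projected walk is closed, and its image under $r$ lies in a ball of radius $3\lambda+\frac32\lambda<5\lambda$. That image is contractible in $G$, so the walk is contractible in $N$, and the two vertices coincide. The window thus has at most $n$ vertices, which proves $\mu\le n$.

\subparagraph*{The search.}
Try $m=1,2,4,\dots$. By translation invariance, it is enough to take one lift $v$ of each vertex of $N$. For each $v$, at most $n$ values of $R$ matter. For each pair $(v,R)$, breadth-first search finds the largest window $\Win(v,R,h)$ with at most $m$ vertices.

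The edge sets of the cuts that fit in this window are the solutions of a linear system over $\F_2$. It has one unknown for each of the at most $mn$ edges with both ends in the window, and one equation for each triangle of $X$ that contains such an edge. Compute a basis of solutions, split its members into components, and compute their classes. When the classes from all the windows span $H^1(N)$, select a cut basis among these components. This happens for some $m<2\mu$, which gives the bounds on time and weight. \qed

\subsection{Proof of Proposition~\ref{prop:test}}\label{app:test}

The first half of the proof is an effective special case of Stallings' principle that a homology basis behaves like a free basis in nilpotent quotients~\cite{Sta}. The second half uses the Magnus expansion~\cite{Mag}.

\subparagraph*{Sampling.}
Order the vertices of $N$ and orient the edges accordingly. Choose a spanning tree $T_0$ of $N$ and edges $e_1,\dots,e_g$ whose fundamental cycles form a basis of $H_1(N)$. A homomorphism $\pi_1(N)\to U$ is the same as an assignment of matrices $M_{uv}\in U$ to the edges that is the identity on $T_0$ and satisfies $M_{uv}M_{vw}=M_{uw}$ on each triangle $u<v<w$. In position $(i,j)$, $i<j$, this condition reads
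\[
M_{uv}[i,j]+M_{vw}[i,j]+M_{uw}[i,j]=\sum_{i<k<j}M_{uv}[i,k]\,M_{vw}[k,j].
\]
Once the entries nearer the diagonal are known, this is a linear system for the $(i,j)$ entries. Two solutions that agree on $T_0$ and on $e_1,\dots,e_g$ differ by an $\F_q$-cocycle that vanishes on these edges. Such a cocycle vanishes on a basis of $H_1(N;\F_q)$, so it is a coboundary. As it vanishes on $T_0$, it is zero.

By induction on $j-i$, a homomorphism is determined by its matrices on $e_1,\dots,e_g$. Since $\pi_1(N)\cong F_g$, there are exactly $|U|^g$ homomorphisms, so every choice of these $g$ matrices occurs once. Choose them uniformly, and solve the systems in order of $j-i$ by Gaussian elimination. This yields a uniformly random $\psi$.

\subparagraph*{The error probability.}
Let $a_1,\dots,a_g$ be a free basis in which $a$ has length at most $\ell$. Then $\psi(a_i)=1+Z_i$, where the $Z_i$ are independent and uniform strictly upper triangular matrices. Write $a=a_{i_1}^{s_1}\cdots a_{i_k}^{s_k}$, with non-zero exponents and distinct consecutive indices. Let $t_j$ be the largest power of $2$ that divides $s_j$.

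In characteristic $2$, the power series $(1+Z)^{s_j}$ equals $1+Z^{t_j}$ plus higher terms. Expand $\psi(a)$ formally in the non-commuting symbols $Z_i$. The monomial $Z_{i_1}^{t_1}\cdots Z_{i_k}^{t_k}$ has coefficient $1$, because each of the $k$ factors must supply exactly one of its $k$ blocks. Its degree $m$ satisfies $1\le m\le\ell$.

Substitute for $Z_i$ the matrix that has a $1$ in position $(j,j+1)$ whenever the $j$-th letter of this monomial is $Z_i$, and has zeros elsewhere. The $(1,m+1)$ entry of $\psi(a)$ then equals that coefficient, namely $1$. So this entry is a non-zero polynomial in the entries of the $Z_i$, and its degree is at most $m$. A non-zero polynomial of degree at most $m$ vanishes at a uniformly random point over $\F_q$ with probability at most $m/q$~\cite{Sch}. Hence $\Pr[\psi(a)=1]\le\ell/q$. \qed

\end{document}
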